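\documentclass{amsart}

\usepackage{amssymb,latexsym,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Sharp Sobolev regularity]{Sharp weighted Sobolev regularity of the Bergman projection on generalized Hartogs triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


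\begin{abstract}
For $k\ge1$ and $1<p<\infty$, we show that the Bergman projection of the Hartogs triangle maps $W^{k,p}$ boundedly into $W^{k,p}(\abs{z_2}^s)$ if and only if $s>(k+1)p-4$. This is a special case of a necessary and sufficient condition, valid for every monomial weight on every generalized Hartogs triangle in $\CC^n$, with rational or irrational exponents. In particular, for irrational $\gamma>1$ the Bergman projection of $\{\abs{z_1}^\gamma<\abs{z_2}<1\}$ is bounded on $W^{1,p}$ for exactly one $p\in(1,\infty)$, namely $p=(2\gamma+2)/(2\gamma+1)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and Background}

For a domain $\Omega\subset\CC^n$, write $A^2(\Omega)$ for the space of holomorphic functions in $L^2(\Omega)$, and
\[
\B:L^2(\Omega)\to A^2(\Omega)
\]
for the orthogonal projection, that is, the Bergman projection. We study its action on Sobolev spaces over the Hartogs triangle $\HH=\HH_1$, over the domains
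\[
\HH_\gamma=\{z\in\CC^2\,:\,\abs{z_1}^\gamma<\abs{z_2}<1\},\qquad\gamma>0,
\]
and over their analogues in $\CC^n$. A rational $\gamma$ is always written as $m/l$ in lowest terms.

The $L^p$ theory of these domains is well understood. On $\HH$, the projection is $L^p$-bounded exactly for $4/3<p<4$, see \cite{C1,CZ}; for weighted estimates see \cite{CZ,C2,HW1}. Edholm and McNeal \cite{EM1} showed that on $\HH_{m/l}$ the range is $\frac{2m+2l}{m+l+1}<p<\frac{2m+2l}{m+l-1}$, and that it reduces to $p=2$ when $\gamma$ is irrational. Higher-dimensional versions are in \cite{Z1,BCEM}.

Less is known about Sobolev spaces. Weighted estimates on $\HH$ with a loss of derivatives were obtained by Chakrabarti and Shaw \cite{CS}. Chen \cite{C3} removed the loss and proved the boundedness of
\begin{equation}
\label{chen}
\B:W^{k,p}(\HH)\to W^{k,p}(\HH,\abs{z_2}^{kp}),\qquad 4/3<p<4.
\end{equation}
Edholm and McNeal \cite{EM2} then showed that no weight is needed on $\HH$ when $k=1$ and $4/3<p<2$. On $\HH_{m/l}$ they found thresholds for $p$ above which Sobolev regularity fails, and on $\HH_{1/l}$ they estimated the two first order derivatives of $\B f$. In \cite[\S3]{EM2} they left open whether $\B$ can be bounded on $W^{k,p}$ for small $p$, below the interval of $L^p$ boundedness. Zhang \cite{Z2} continued their study in higher dimensions.

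\subsection{Results}

We determine all $k$, $p$ and monomial weights for which an estimate like \eqref{chen} holds. Let $n\ge2$ and $a\in(0,\infty)^n$, and set
\[
\Omega=\Omega_a=\{z\in\CC^n\,:\,\abs{z_1}^{1/a_1}<\abs{z_2}^{1/a_2}<\dots<\abs{z_n}^{1/a_n}<1\}.
\]
For $n=2$ this is $\HH_\gamma$ with $\gamma=a_2/a_1$.

\begin{definition}
Let $k\ge0$ be an integer, $1<p<\infty$, and $s\in\RR^n$. Put $\abs{z^s}=\abs{z_1}^{s_1}\cdots\abs{z_n}^{s_n}$. The space $W^{k,p}(\Omega,\abs{z^s})$ consists of the $f\in W^{k,1}_{\mathrm{loc}}(\Omega)$ for which
\[
\norm{f}_{k,p,s}=\Big(\sum_{\abs{\beta}+\abs{\beta'}\le k}\int_\Omega\big|\partial_z^\beta\partial_{\overline z}^{\beta'}f\big|^p\abs{z^s}\,dV\Big)^{1/p}
\]
is finite. When $s=0$ we write $W^{k,p}(\Omega)$ and $\norm{f}_{k,p}$. We call $\B$ \textit{bounded} from $W^{k,p}(\Omega)$ to $W^{k,p}(\Omega,\abs{z^s})$ if
\begin{equation}
\label{estimate}
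\norm{\B f}_{k,p,s}\le C\norm{f}_{k,p}
\end{equation}
for all $f\in W^{k,p}(\Omega)\cap L^2(\Omega)$.
\end{definition}

On the classical triangle the answer is the following.

\begin{theorem}
\label{classical}
Let $k\ge1$, $1<p<\infty$, and $s\in\RR$. Then $\B$ is bounded from $W^{k,p}(\HH)$ to $W^{k,p}(\HH,\abs{z_2}^s)$ if and only if
\[
s>(k+1)p-4.
\]
\end{theorem}

\begin{remark}
Since $(k+1)p-4<kp$ for $p<4$, this lowers the exponent of the weight in \eqref{chen} for every $p$ covered there. It also removes both restrictions on $p$. The range $p\le4/3$ has no counterpart for $k=0$, where no value of $s$ works. General weights and the endpoints are treated in Proposition \ref{endpoint}.
\end{remark}

The general statement needs some notation.

\begin{definition}
\label{data}
For $1\le j\le n$ and $x\in\RR^n$, let
\[
\ell_j(x)=a_1x_1+\dots+a_jx_j,\qquad\sigma_j=a_1+\dots+a_j,\qquad M_j=\max(a_1,\dots,a_j).
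\]
The group $G_j=\ZZ a_1+\dots+\ZZ a_j$ is either $\epsilon_j\ZZ$ for some $\epsilon_j>0$, or dense in $\RR$; in the second case let $\epsilon_j=0$. Define
\[
I_j=\begin{cases}(-\infty,\epsilon_j)&\text{if }\epsilon_j>0,\\(-\infty,0]&\text{if }\epsilon_j=0.\end{cases}
\]
Thus $I_j$ is the set of real numbers smaller than every positive element of $G_j$. Finally, let $\mu$ be the second smallest of $a_1,\dots,a_n$, counted with multiplicity, and let $N=\lceil\sigma_{n-1}/a_n\rceil$.
\end{definition}

\begin{theorem}
\label{main}
Let $k\ge0$, $1<p<\infty$, $s\in\RR^n$, and put $\tau=\frac2p-1$. Then $\B$ is bounded from $W^{k,p}(\Omega)$ to $W^{k,p}(\Omega,\abs{z^s})$ if and only if the following three conditions hold.
\begin{itemize}
\item[(A)] $s_1>-2$, and $kM_j-\ell_j(s)/p-\tau\sigma_j\in I_j$ for $2\le j\le n$.
\item[(B)] $\tau\sigma_j\in I_j$ for $1\le j<n$, and $\tau\sigma_n-k\mu\in I_n$.
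\item[(C)] $(N-k)a_n<(1-\tau)\sigma_n$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof gives more in both directions. If the conditions hold, then the Laurent series \eqref{series} defines $\B f$ for every $f\in W^{k,p}(\Omega)$, square integrable or not, and \eqref{estimate} holds. If one of them fails, then \eqref{estimate} already fails for restrictions to $\Omega$ of functions in $C^\infty(\CC^n)$.
\end{remark}

The case $n=2$, $s=0$ settles the question of Edholm and McNeal.

\begin{corollary}
\label{unweighted}
Let $k\ge1$, $1<p<\infty$, and $\gamma>0$. Then $\B$ is bounded on $W^{k,p}(\HH_\gamma)$ in the following cases and in no others.
\begin{enumerate}
\item $k=1$, $\gamma=m/l\ge1$, and $\frac{2m+2l}{2m+l+1}<p<\frac{2m+2l}{2m+l-1}$.
\item $k=1$, $\gamma=m/l\in[\frac12,1)$, and $\frac{2m+2l}{m+2l}<p<\frac{2m+2l}{m+2l-1}$.
\item $k=1$, $\gamma>1$ is irrational, and $p=\frac{2\gamma+2}{2\gamma+1}$.
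\item $k=2$, $\gamma=1$, and $1<p<\frac43$.
\end{enumerate}
\end{corollary}

\begin{remark}
In every listed case with $\gamma\ne1$, and in case (4), the projection is bounded on $W^{k,p}$ although it is unbounded on $L^p$. For rational $\gamma$, the necessity of the upper bounds on $p$ is due to \cite{EM2}. For $k=1$ and $\gamma\in\{1,\frac12\}$, so is the estimate of the gradient of $\B f$ in the stated range; what is added to the positive result in those two cases is the estimate of $\B f$ itself below the $L^p$ interval.
\end{remark}

\begin{corollary}
\label{ndim}
Let $\Omega=\{\abs{z_1}<\dots<\abs{z_n}<1\}$, $k\ge1$, and $1<p<\infty$. Then $\B$ is bounded from $W^{k,p}(\Omega)$ to $W^{k,p}(\Omega,\abs{z^s})$ if and only if
\[
p>2-\tfrac2n,\qquad s_1>-2,\qquad s_1+\dots+s_j>(k+j-1)p-2j\quad(2\le j\le n).
\]
In particular, for $n\ge3$ it is bounded on $W^{k,p}(\Omega)$ if and only if $k=1$ and $2-\frac2n<p<2$.
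\end{corollary}

\begin{remark}
For this domain, the closing remark of \cite{C3} gives the weight $\abs{z_2}^{kp}$ and the range $\frac{2n}{n+1}<p<\frac{2n}{n-1}$. We have not been able to compare our statements in detail with \cite{Z2}, and we claim no priority for unweighted special cases in dimension $n\ge3$ that may appear there.
\end{remark}

\subsection{Organization and Outline}

In section \ref{sec2} we pass to logarithmic coordinates and expand in the angles, so that no formula for the Bergman kernel is needed. Derivatives are moved through $\B$ as tangential operators. This idea comes from Straube \cite{Str}, and it is also the starting point of \cite{C3,EM2}. Section \ref{sec3} shows that tangential derivatives of Sobolev functions decay at the origin. That decay of the data improves the lower range of $p$ was seen for Toeplitz operators in \cite{BNRWZ}, and was used for the $\overline\partial$-equation in \cite{KN}.

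Section \ref{sec4} proves sufficiency. The main point is that only frequencies near one hyperplane can cause a singularity at the origin. On those frequencies, the tangential operator with the slowest decay can be expressed through the others, and this is why the second smallest exponent $\mu$ appears. Section \ref{sec5} proves necessity, and section \ref{sec6} derives the special cases.

Throughout, $e_1,\dots,e_n$ is the standard basis of $\RR^n$, $p'=p/(p-1)$, and $\abs{\nabla^kf}$ is the sum of the moduli of the derivatives $\partial_z^\beta\partial_{\overline z}^{\beta'}f$ of order $k$. Note that $\tau<1$ and $2/p'=1-\tau$. Constants may depend on $a,k,p,s$.

\section{Transfer to the Logarithmic Model}
\label{sec2}

\subsection{Transfer $\Omega$ to $\RR_+^n\times\TT^n$}

Let $\RR_+=(0,\infty)$ and $\TT=\RR/2\pi\ZZ$. We use the coordinates $(t,\theta)\in\RR^n\times\TT^n$ on $(\CC\setminus\{0\})^n$ given by
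\[
z_i=\exp\big(-a_i(t_i+\dots+t_n)+\ii\theta_i\big).
\]
The set $\Omega\setminus\{z_1=0\}$ corresponds to $\RR_+^n\times\TT^n$. With $\sigma=(\sigma_1,\dots,\sigma_n)$, we have
\[
\abs{z^x}=\exp\Big(-\sum_j\ell_j(x)t_j\Big),\qquad dV=a_1\cdots a_n\,e^{-2\sigma\cdot t}\,dt\,d\theta.
\]
Hence, for $x\in\RR^n$,
\begin{equation}
\label{integrable}
\abs{z^x}\in L^1(\Omega)\iff\ell_j(x)+2\sigma_j>0\text{ for all }j.
\end{equation}
For $\alpha\in\ZZ^n$ put $\lambda_j(\alpha)=\ell_j(\alpha)+\sigma_j\in G_j$, and let
\[
\Lambda=\{\alpha\in\ZZ^n\,:\,\lambda_j(\alpha)>0\text{ for all }j\}.
\]
Every $\alpha\in\Lambda$ has $\alpha_1\ge0$. Since $\Omega$ is a Reinhardt domain, \eqref{integrable} shows that $\{z^\alpha\}_{\alpha\in\Lambda}$ is an orthogonal basis of $A^2(\Omega)$. By Definition \ref{data},
\begin{equation}
\label{gap}
x\in I_j,\ \alpha\in\Lambda\implies x<\lambda_j(\alpha),
\end{equation}
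and $N$ is the largest integer with $-Ne_n\in\Lambda$.

\begin{definition}
For a function $f$ on $\Omega$, let $[f](t)$ be the norm of $f(t,\cdot)$ in $L^p(\TT^n)$ with normalized measure. For $b\in\RR^n$, let
\[
\norm{f}_{(b)}=\big\|e^{(b-\sigma)\cdot t}[f](t)\big\|_{L^p(\RR_+^n)}.
\]
\end{definition}

For a multi-index $\kappa$, the change of variables gives
\begin{equation}
\label{norms}
\int_\Omega\abs{z^{-\kappa}f}^p\abs{z^s}\,dV=C_a\norm{f}_{(b)}^p,\qquad b_j=\ell_j(\kappa)-\frac{\ell_j(s)}p-\tau\sigma_j.
\end{equation}
In particular, $\norm{\cdot}_{(-\tau\sigma)}$ is a constant multiple of the norm of $L^p(\Omega)$. Also,
\begin{equation}
\label{monomial}
\norm{z^\alpha}_{(b)}<\infty\iff b_j<\lambda_j(\alpha)\text{ for all }j.
\end{equation}

\subsection{Transfer the Projection and Its Derivatives}

Let $R_\theta f(z)=f(e^{\ii\theta_1}z_1,\dots,e^{\ii\theta_n}z_n)$. The Fourier components of $f$ are
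\[
f_\alpha=\frac1{(2\pi)^n}\int_{\TT^n}e^{-\ii\alpha\cdot\theta}R_\theta f\,d\theta,\qquad\alpha\in\ZZ^n,
\]
and the \textit{spectrum} of $f$ is the set of $\alpha$ with $f_\alpha\ne0$. For $f\in L^2(\Omega)$,
\begin{equation}
\label{series}
\B f=\sum_{\alpha\in\Lambda}c_\alpha(f)z^\alpha,\qquad c_\alpha(f)=\frac1{\norm{z^\alpha}_{L^2}^2}\int_\Omega f_\alpha\overline{z^\alpha}\,dV.
\end{equation}
We take \eqref{series} as the definition of $\B f$ whenever the integrals converge absolutely and the series converges locally uniformly. Writing $\lambda_j=\lambda_j(\alpha)$, we have $\norm{z^\alpha}_{L^2}^2=(2\pi)^n\prod_ja_j/(2\lambda_j)$. So at the point $z$ with coordinates $(t,\theta)$,
\begin{equation}
\label{term}
c_\alpha(f)z^\alpha=\int_{\RR_+^n}e^{\sigma\cdot(t-u)}\prod_{j=1}^n\Big(2\lambda_je^{-\lambda_j(t_j+u_j)}\Big)f_\alpha(u,\theta)\,du.
\end{equation}

\begin{definition}
Let $\F$ be the space of functions in $C^\infty(\Omega)$ with finite spectrum. The \textit{tangential operators} are
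\[
T_i=z_i\frac{\partial}{\partial z_i}-\overline z_i\frac{\partial}{\partial\overline z_i}=-\ii\frac{\partial}{\partial\theta_i}.
\]
They satisfy $T_if_\alpha=\alpha_if_\alpha$. Accordingly, for $h:\ZZ^n\to\CC$ and $f\in\F$, we set $h(T)f=\sum_\alpha h(\alpha)f_\alpha$.
\end{definition}

Let $q_\kappa(\alpha)=\prod_i\alpha_i(\alpha_i-1)\cdots(\alpha_i-\kappa_i+1)$, so that $\partial_z^\kappa z^\alpha=q_\kappa(\alpha)z^{\alpha-\kappa}$. If $f\in\F$ and $\B f$ is defined, then
\begin{equation}
\label{commute}
\partial_z^\kappa\B f=z^{-\kappa}\B\big(q_\kappa(T)f\big).
\end{equation}

\section{Estimate the Tangential Operators on Tori}
\label{sec3}

\subsection{Multipliers in One Direction}

The first lemma is the simplest case of transference, see \cite{CW}. It does not distinguish between rational and irrational exponents.

\begin{lemma}
\label{multiplier}
Let $h\in W^{1,2}(\RR)$ and $1\le j\le n$. For $f\in\F$ and $t\in\RR_+^n$,
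\[
[h(\lambda_j(T))f](t)\le C\norm{h}_{L^2}^{1/2}\norm{h'}_{L^2}^{1/2}\,[f](t).
\]
\end{lemma}

\begin{proof}
Write $h(\lambda)=\int_\RR K(x)e^{\ii x\lambda}\,dx$. Splitting the integral of $\abs K$ at $\abs x=r$ and using the Cauchy--Schwarz inequality and Plancherel's theorem, we get $\norm K_{L^1}\le C(r^{1/2}\norm h_{L^2}+r^{-1/2}\norm{h'}_{L^2})$. The best $r$ gives $\norm K_{L^1}\le C\norm h_{L^2}^{1/2}\norm{h'}_{L^2}^{1/2}$. With $v=(a_1,\dots,a_j,0,\dots,0)$ we have
\[
h(\lambda_j(T))f=\int_\RR K(x)e^{\ii x\sigma_j}R_{xv}f\,dx,
\]
as one checks on each $f_\alpha$. Since $[R_{xv}f]=[f]$, Minkowski's inequality finishes the proof.
\end{proof}

\subsection{Decay at the Origin}

For the rest of the paper, fix an index $i_0$ with $a_{i_0}=\min_ia_i$, and put
\[
J=\{1,\dots,n\}\setminus\{i_0\},\qquad\abs\alpha_J=\sum_{i\in J}\abs{\alpha_i}.
\]
Then $\mu=\min_{i\in J}a_i$. For $f\in\F$, let $\Pi f$ be the sum of the $f_\alpha$ with $\abs\alpha_J\ge k$. The next proof is a version on tori of the Bramble--Hilbert argument \cite{BH}.

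\begin{lemma}
\label{poincare}
Let $\nu$ be a multi-index supported in $J$ with $\abs\nu\le k$. For $f\in\F$ and $t\in\RR_+^n$,
\[
[T^\nu\Pi f](t)\le Ce^{-k\mu t_n}[\nabla^kf](t).
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Fix $t$ and $\theta_{i_0}$. The remaining angles describe a torus $S\subset\CC^J$ whose radii are at most $\rho=e^{-\mu t_n}$. Give $S$ its normalized measure, and let $D$ denote differentiation in the real coordinates of $\CC^J$.

Choose a polynomial $Q$ in these coordinates, of degree less than $k$, such that all derivatives of $g=f-Q$ of order less than $k$ have mean zero on $S$. This is possible because the conditions determine the coefficients of $Q$ successively, starting from the top degree. On $S$ we have $\abs{\partial u/\partial\theta_i}\le\rho\abs{Du}$ for smooth $u$ and $i\in J$. The Poincar\'e inequality on $\TT^J$ therefore gives $\norm{D^rg}_{L^p(S)}\le C\rho\norm{D^{r+1}g}_{L^p(S)}$ for $r<k$. Since $D^kg=D^kf$,
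\[
\rho^r\norm{D^rg}_{L^p(S)}\le C\rho^k\norm{D^kf}_{L^p(S)},\qquad0\le r\le k.
\]
The operator $T^\nu$ is a linear combination of operators $z^\beta\overline z^{\beta'}\partial_z^\beta\partial_{\overline z}^{\beta'}$ in the variables of $\CC^J$, with $\abs\beta+\abs{\beta'}\le k$. Hence $\norm{T^\nu g}_{L^p(S)}\le C\rho^k\norm{D^kf}_{L^p(S)}$.

Now $\Pi$ acts only on the angles indexed by $J$, and $1-\Pi$ is convolution on $\TT^J$ with a fixed trigonometric polynomial. So $\Pi$ is bounded on $L^p(S)$, uniformly in $S$. All frequencies of $Q|_S$ satisfy $\abs\alpha_J<k$, so $T^\nu\Pi f=\Pi T^\nu g$ on $S$. Thus $\norm{T^\nu\Pi f}_{L^p(S)}\le C\rho^k\norm{D^kf}_{L^p(S)}$. Take the $p$th power and integrate in $\theta_{i_0}$.
\end{proof}

For a single frequency there is a more flexible estimate.

\begin{lemma}
\label{single}
Let $\alpha\in\ZZ^n$, and let $\beta$ be a multi-index with $\beta_i\le\abs{\alpha_i}$ for all $i$. Then
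\[
\big\|z^{-\beta}f_\alpha\big\|_{L^p(\Omega)}\le C_\beta\norm f_{\abs\beta,p},\qquad f\in W^{\abs\beta,p}(\Omega).
\]
\end{lemma}

\begin{proof}
We use induction on $\abs\beta$, for all $\alpha$ at once. The case $\beta=0$ follows from Minkowski's inequality. If $\beta_i\ge1$, then $\alpha_i\ne0$ and
\[
\alpha_if_\alpha=(T_if)_\alpha=z_i\Big(\frac{\partial f}{\partial z_i}\Big)_{\alpha-e_i}-\overline z_i\Big(\frac{\partial f}{\partial\overline z_i}\Big)_{\alpha+e_i}.
\]
Since $\beta_i-1\le\abs{\alpha_i\pm1}$, the inductive hypothesis for $\beta-e_i$ applies to both terms.
\end{proof}

\section{Proof of the Sufficiency}
\label{sec4}

\subsection{The Weighted $L^p$ Estimate}

We first show that a gap in the spectrum of $f$ allows a change of weight.

\begin{proposition}
\label{Lp}
Let $b,b'\in\RR^n$ and $L_1,\dots,L_n\ge0$. Assume that for each $j$ the number $d_j=\max(b_j,b'_j,0)$ is either $0$ or less than $L_j$. Let $f\in\F$ with $\norm f_{(-b')}<\infty$, and assume that $\lambda_j(\alpha)\notin(0,L_j)$ for all $j$ and all $\alpha$ in the spectrum of $f$. Then $\B f$ is defined, and
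\[
\norm{\B f}_{(b)}\le C\norm f_{(-b')}
\]
with $C$ independent of $f$.
\end{proposition}

\begin{proof}
If $\alpha\in\Lambda$ lies in the spectrum of $f$, then $\lambda_j(\alpha)>d_j\ge b'_j$ for all $j$. Since $\abs{f_\alpha}\le[f]$, H\"older's inequality shows that \eqref{term} converges absolutely. So $\B f$ is defined.

If $d_j=0$, let $\chi_j\equiv1$. Otherwise choose $d_j<d'_j<L_j$ and a smooth $\chi_j:\RR\to[0,1]$ which vanishes on $(-\infty,d'_j]$ and equals $1$ on $[L_j,\infty)$. For $y>0$ put
\[
h_{j,y}(\lambda)=2\chi_j(\lambda)\max(\lambda,0)e^{-\lambda y}.
\]
There is an $\eta>0$ such that $\lambda-d_j\ge\eta\lambda$ on the support of $h_{j,y}$, and $\lambda\chi_j'(\lambda)$ is bounded. So for $\lambda>0$,
\[
\abs{h_{j,y}(\lambda)}\le2e^{-d_jy}\lambda e^{-\eta\lambda y},\qquad\abs{h_{j,y}'(\lambda)}\le Ce^{-d_jy}(1+\lambda y)e^{-\eta\lambda y}.
\]
It follows that $\norm{h_{j,y}}_{L^2}\le Ce^{-d_jy}y^{-3/2}$ and $\|h'_{j,y}\|_{L^2}\le Ce^{-d_jy}y^{-1/2}$.

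By \eqref{term} and the assumption on the spectrum,
\[
\B f(t,\cdot)=\int_{\RR_+^n}e^{\sigma\cdot(t-u)}\Big(\prod_{j=1}^nh_{j,t_j+u_j}(\lambda_j(T))\Big)f(u,\cdot)\,du.
\]
Applying Lemma \ref{multiplier} $n$ times, we obtain
\[
[\B f](t)\le C\int_{\RR_+^n}e^{\sigma\cdot(t-u)}\prod_{j=1}^n\frac{e^{-d_j(t_j+u_j)}}{t_j+u_j}\,[f](u)\,du.
\]
Since $b_j,b_j'\le d_j$, this implies
\[
e^{(b-\sigma)\cdot t}[\B f](t)\le C\int_{\RR_+^n}\frac{e^{(-b'-\sigma)\cdot u}[f](u)}{(t_1+u_1)\cdots(t_n+u_n)}\,du.
\]
By Hilbert's inequality \cite[Chapter IX]{HLP}, the kernel $1/(x+y)$ defines a bounded operator on $L^p(\RR_+)$. We apply this in each variable.
\end{proof}

\begin{remark}
\label{automatic}
If $b_j,b'_j\in I_j$, then both assumptions concerning the index $j$ hold with $L_j=\epsilon_j$, for every $f$. Indeed, $d_j\in I_j$, and $\lambda_j$ takes its values in $G_j$.
\end{remark}

\subsection{The Laurent Coefficients}

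\begin{lemma}
\label{coefficient}
Assume \textup{(B)} and \textup{(C)}. For every $\alpha\in\Lambda$ there is a constant $C_\alpha$ such that
\[
\int_\Omega\abs{f_\alpha z^\alpha}\,dV\le C_\alpha\norm f_{k,p},\qquad f\in W^{k,p}(\Omega).
\]
In particular, $c_\alpha$ is a bounded functional on $W^{k,p}(\Omega)$.
\end{lemma}

\begin{proof}
By Lemma \ref{single} and H\"older's inequality, it suffices to find a multi-index $\beta$ with $\abs\beta\le k$, $\beta_i\le\abs{\alpha_i}$, and $z^{\alpha+\beta}\in L^{p'}(\Omega)$. By \eqref{integrable}, the last requirement is
\begin{equation}
\label{need}
\lambda_j(\alpha)+\ell_j(\beta)>\tau\sigma_j,\qquad1\le j\le n.
\end{equation}
For $j<n$, (B) and \eqref{gap} give $\lambda_j(\alpha)>\tau\sigma_j$. So only $j=n$ has to be considered.

\textit{Case 1: $\abs\alpha_J\ge k$.} Choose $\beta$ supported in $J$ with $\abs\beta=k$ and $\beta_i\le\abs{\alpha_i}$. Then $\ell_n(\beta)\ge k\mu$, while $\lambda_n(\alpha)>\tau\sigma_n-k\mu$ by (B) and \eqref{gap}.

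\textit{Case 2: $\abs\alpha_J<k$ and $i_0<n$.} Let $\beta_i=\abs{\alpha_i}$ for $i>i_0$, and $\beta_i=0$ otherwise. Since $\lambda_{i_0}(\alpha)>\tau\sigma_{i_0}$ and $\tau<1$,
\[
\lambda_n(\alpha)+\ell_n(\beta)\ge\lambda_{i_0}(\alpha)+\sigma_n-\sigma_{i_0}>\tau\sigma_n.
\]

\textit{Case 3: $\abs\alpha_J<k$ and $i_0=n$.} If $\alpha_n\ge0$, take $\beta=0$; then $\lambda_n(\alpha)\ge\lambda_{n-1}(\alpha)+a_n>\tau\sigma_n$.

If $\alpha_n<0$ and $\alpha_i\ne0$ for some $i<n$, then $k\ge2$, and we take $\beta=e_i+e_n$. As $a_i$ is a positive element of $G_{n-1}$, (B) gives $a_i>\tau\sigma_{n-1}$. Hence $\ell_n(\beta)=a_i+a_n>\tau\sigma_n$.

There remains $\alpha=-re_n$ with $1\le r\le N$. Take $\beta=\min(r,k)e_n$. The left side of \eqref{need} is then $\sigma_n-\max(r-k,0)a_n$, which exceeds $\tau\sigma_n$ by (C) and $\tau<1$.
\end{proof}

\subsection{The Proof for Functions with Finite Spectrum}

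\begin{proof}[Proof of \eqref{estimate} for $f\in\F\cap W^{k,p}(\Omega)$, assuming \textup{(A)}, \textup{(B)}, \textup{(C)}]
By Lemma \ref{coefficient}, $\B f$ is defined, and it is holomorphic. Fix $\kappa$ with $\abs\kappa\le k$, write $q=q_\kappa$, and let $b$ be as in \eqref{norms}. By \eqref{commute}, we have to show
\begin{equation}
\label{goal}
\norm{\B(q(T)f)}_{(b)}\le C\norm f_{k,p}.
\end{equation}
Since $\ell_j(\kappa)\le kM_j$, condition (A) gives
\begin{equation}
\label{bj}
b_1=a_1\Big(\kappa_1+1-\frac{s_1+2}p\Big)<L_1:=a_1(\kappa_1+1),\qquad b_j\in I_j\quad(2\le j\le n).
\end{equation}
Moreover, $0<\lambda_1(\alpha)<L_1$ means $0\le\alpha_1<\kappa_1$, so
\begin{equation}
\label{vanish}
q(\alpha)=0\quad\text{whenever }0<\lambda_1(\alpha)<L_1.
\end{equation}

Choose $L>\max(b_n,\tau\sigma_n,0)$ and $\varphi\in C_c^\infty(\RR)$ with $\varphi=1$ on $[0,L]$. Put $\Phi=\varphi(\lambda_n(T))$, and split $q(T)f=g_1+g_2+g_3$, where
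\[
g_1=(1-\Phi)q(T)f,\qquad g_2=\Phi q(T)\Pi f,\qquad g_3=\Phi q(T)(1-\Pi)f.
\]
We apply Proposition \ref{Lp} to $g_1$ and $g_2$. In both cases we take $L_1$ as above, $L_j=\epsilon_j$ for $1<j<n$, and $b'_j=\tau\sigma_j$ for $j<n$. The assumptions for $j=1$ hold by \eqref{bj}, \eqref{vanish}, and $\tau a_1<L_1$. Those for $1<j<n$ hold by \eqref{bj}, (B), and Remark \ref{automatic}. It remains to choose $L_n$ and $b_n'$.

\textit{The term $g_1$.} Its spectrum contains no $\alpha$ with $0<\lambda_n(\alpha)<L$, so we may take $L_n=L$ and $b'_n=\tau\sigma_n$. The operator $\Phi$ is $L^p$-bounded by Lemma \ref{multiplier}, and $q(T)$ is a differential operator of order at most $k$ with bounded coefficients. Hence
\[
\norm{\B g_1}_{(b)}\le C\norm{g_1}_{L^p(\Omega)}\le C\norm f_{k,p}.
\]

\textit{The term $g_2$.} Substituting
\[
\alpha_{i_0}=\frac1{a_{i_0}}\Big(\lambda_n(\alpha)-\sigma_n-\sum_{i\in J}a_i\alpha_i\Big)
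\]
into $q$, we can write $q(\alpha)=\sum_\nu r_\nu(\lambda_n(\alpha))\alpha^\nu$. Here the $r_\nu$ are polynomials in one variable, and the multi-indices $\nu$ are supported in $J$ with $\abs\nu\le k$. Thus
\[
g_2=\sum_\nu(\varphi r_\nu)(\lambda_n(T))\,T^\nu\Pi f.
\]
Each $\varphi r_\nu$ lies in $C_c^\infty(\RR)$, so Lemmas \ref{multiplier} and \ref{poincare} give
\[
[g_2](t)\le Ce^{-k\mu t_n}[\nabla^kf](t).
\]
We take $b'_n=\tau\sigma_n-k\mu$ and $L_n=\epsilon_n$, which is allowed by \eqref{bj}, (B), and Remark \ref{automatic}. Then
\[
\norm{\B g_2}_{(b)}\le C\norm{g_2}_{(-\tau\sigma+k\mu e_n)}\le C\big\|\nabla^kf\big\|_{(-\tau\sigma)}\le C\norm f_{k,p}.
\]

\textit{The term $g_3$.} Let $E$ be the set of $\alpha\in\Lambda$ with $\abs\alpha_J<k$ and $\varphi(\lambda_n(\alpha))q(\alpha)\ne0$. The first condition bounds $\alpha_i$ for $i\in J$, and the second then bounds $\alpha_{i_0}$. So $E$ is a finite set, independent of $f$, and
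\[
\B g_3=\sum_{\alpha\in E}\varphi(\lambda_n(\alpha))q(\alpha)c_\alpha(f)z^\alpha.
\]
For $\alpha\in E$ we have $b_j<\lambda_j(\alpha)$ for all $j$, by \eqref{bj}, \eqref{vanish}, and \eqref{gap}. So $\norm{z^\alpha}_{(b)}<\infty$ by \eqref{monomial}, and Lemma \ref{coefficient} gives $\norm{\B g_3}_{(b)}\le C\norm f_{k,p}$. This proves \eqref{goal}.
\end{proof}

\subsection{Pass to General Functions}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
By the Meyers--Serrin theorem \cite{MS}, $C^\infty(\Omega)\cap W^{k,p}(\Omega)$ is dense in $W^{k,p}(\Omega)$. The rotations $R_\theta$ form a strongly continuous group of isometries of $W^{k,p}(\Omega)$, so the Fej\'er means of any function in this space converge to it in norm. The Fej\'er means of a smooth function lie in $\F$. Hence $\F\cap W^{k,p}(\Omega)$ is dense in $W^{k,p}(\Omega)$.

Given $f\in W^{k,p}(\Omega)$, choose $f^{(m)}\to f$ from this subspace. The holomorphic functions $\B f^{(m)}$ form a Cauchy sequence for $\norm\cdot_{k,p,s}$. So they converge locally uniformly on $\Omega\setminus\{z_1=0\}$, and then on $\Omega$ by the maximum principle in $z_1$. By Fatou's lemma, the limit $F$ satisfies $\norm F_{k,p,s}\le C\norm f_{k,p}$. Its Laurent coefficients vanish outside $\Lambda$, and for $\alpha\in\Lambda$ they equal $\lim_mc_\alpha(f^{(m)})=c_\alpha(f)$ by Lemma \ref{coefficient}. Thus $F$ is the sum of the series \eqref{series}, that is, $F=\B f$.
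\end{proof}

\section{Proof of the Necessity}
\label{sec5}

In this section we assume \eqref{estimate} only for restrictions of functions in $C^\infty(\CC^n)$. The test functions have the form $\Psi(t)z^\alpha$, with $\alpha\in\Lambda$ and $\Psi$ bounded. For these, \eqref{term} gives
\begin{equation}
\label{test}
\B(\Psi z^\alpha)=z^\alpha\int_{\RR_+^n}\Psi(u)\prod_{j=1}^n\Big(2\lambda_j(\alpha)e^{-2\lambda_j(\alpha)u_j}\Big)\,du.
\end{equation}
If $\Psi\in C_c^\infty(\RR^n)$, then $\Psi z^\alpha$ extends by zero to a function in $C_c^\infty(\CC^n)$.

\subsection{Lattice Points}

We use the following consequence of Dirichlet's approximation theorem. For $u,v>0$ there are integers $P_m,Q_m\to+\infty$ with
\begin{equation}
\label{dirichlet}
P_mu-Q_mv\to0,
\end{equation}
and one can take $P_mu=Q_mv$ if $u/v$ is rational. It yields a converse of \eqref{gap}.

\begin{lemma}
\label{lattice}
If $x\notin I_j$, then there is an $\alpha\in\Lambda$ with $\lambda_j(\alpha)\le x$. If $j\ge2$, we can also arrange that $\abs{\alpha_i}\ge k$ for all $i\le j$.
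\end{lemma}

\begin{proof}
For $j=1$ take $\alpha=0$. Let $j\ge2$. Since $\lambda_j$ maps $\ZZ^j\times\{0\}$ onto $G_j$, there is an $\alpha^0\in\ZZ^j\times\{0\}$ with $0<\lambda_j(\alpha^0)\le x$. If $G_j$ is dense, we choose it with $\lambda_j(\alpha^0)<x$. Apply \eqref{dirichlet} to $u=\sigma_{j-1}$ and $v=a_j$, and let
\[
\alpha=\alpha^0+P_m(e_1+\dots+e_{j-1})-Q_me_j.
\]
As $m\to\infty$ we have $\lambda_j(\alpha)\to\lambda_j(\alpha^0)$, with equality for all $m$ if $G_j$ is discrete. Also $\lambda_i(\alpha)\to+\infty$ for $i<j$, $\lambda_i(\alpha)>\lambda_j(\alpha)$ for $i>j$, and $\abs{\alpha_i}\to\infty$ for $i\le j$. So any large $m$ will do.
\end{proof}

\subsection{The Condition on the Weight}

This is the test by monomials used in \cite{EM1,EM2}.

\begin{proof}[Proof of \textup{(A)}]
By \eqref{test} and \eqref{estimate}, $\norm{z^\alpha}_{k,p,s}<\infty$ for every $\alpha\in\Lambda$. For $\alpha=0$, \eqref{integrable} gives $s_1>-2$.

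Suppose that $x=kM_j-\ell_j(s)/p-\tau\sigma_j\notin I_j$ for some $j\ge2$, and take $\alpha$ from Lemma \ref{lattice}. Choose $i\le j$ with $a_i=M_j$, and let $\kappa=ke_i$. Then $q_\kappa(\alpha)\ne0$, and the vector $b$ in \eqref{norms} has $b_j=x\ge\lambda_j(\alpha)$. By \eqref{monomial}, $\partial_z^\kappa z^\alpha\notin L^p(\Omega,\abs{z^s})$, a contradiction.
\end{proof}

\subsection{The Conditions on the Exponent}

Fix a nonzero function $\psi_0\in C_c^\infty((1,2))$ with $\psi_0\ge0$. Given $\lambda>0$, we write
\[
\psi_R(x)=e^{2\lambda x}\psi_0(x/R),\qquad R\ge1,
\]
so that $\int_0^\infty\psi_R(x)e^{-2\lambda x}\,dx$ is a fixed positive multiple of $R$.

\begin{proof}[Proof of \textup{(B)}]
Let $\mu_j=0$ for $j<n$, and $\mu_n=\mu$. Fix $j$ and $\alpha\in\Lambda$, and put $\lambda=\lambda_j(\alpha)$. By Lemma \ref{lattice}, it suffices to show that
\begin{equation}
\label{claim}
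\lambda+k\mu_j-\tau\sigma_j>0.
\end{equation}

We move $\alpha$ to infinity while keeping $\lambda_j$ almost constant. If $j<n$, let $\alpha^m=\alpha+me_n$. If $j=n$, choose $i<i'$ with $a_i,a_{i'}\le\mu$, apply \eqref{dirichlet} to $u=a_i$ and $v=a_{i'}$, and let $\alpha^m=\alpha+P_me_i-Q_me_{i'}$. After finitely many terms are discarded, the following hold in both cases.
\begin{itemize}
\item[(i)] $A_m:=\max_r\abs{\alpha_r^m}\to\infty$.
\item[(ii)] $\lambda_j(\alpha^m)\to\lambda$, and the numbers $\lambda_r(\alpha^m)$, $1\le r\le n$, are bounded below by a positive constant.
\item[(iii)] If the sequence $(\alpha^m_r)_m$ is unbounded, then $\ell_j(e_r)\le\mu_j$.
\end{itemize}
Fix $\chi\in C_c^\infty(\RR)$ with $\chi\ge0$ and $\chi=1$ on $[0,1]$, and set
\[
f_m=\psi_R(t_j)\prod_{r\ne j}\chi(t_r)\;z^{\alpha^m},\qquad V_m=\prod_{r\ne j}\lambda_r(\alpha^m)^{-1/p}.
\]
Below, $c$ and $C$ are positive constants independent of $m$ and $R$. We use the identity
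\[
\abs{z^{\alpha^m}}^p\,dV=a_1\cdots a_n\prod_re^{-p(\lambda_r(\alpha^m)+\tau\sigma_r)t_r}\,dt\,d\theta,
\]
and the fact that, for fixed $y\in\RR$ and $X>0$, the integral $\int_0^Xe^{-p(x+y)u}\,du$ is comparable to $1/x$ when $x$ is bounded below by a positive constant.

By \eqref{test} and (ii), $\B f_m=\zeta_mz^{\alpha^m}$ with $\liminf_m\zeta_m\ge cR$. Differentiate $z^{\alpha^m}$ $k$ times in a variable whose exponent has modulus $A_m$, and integrate only over $t\in(0,1)^n$, where every $\abs{z_r}$ is comparable to $1$. This gives $\|z^{\alpha^m}\|_{k,p,s}\ge cA_m^kV_m$ for large $m$. Hence
\begin{equation}
\label{lower}
\liminf_{m\to\infty}\frac{\norm{\B f_m}_{k,p,s}}{A_m^kV_m}\ge cR.
\end{equation}

Next, expand the derivatives of $f_m$ of order at most $k$ by the Leibniz rule. Consider a term in which $k$ derivatives fall on $z^{\alpha^m}$, all in variables with unbounded exponent. The variables $t_r$, $r\ne j$, stay in a fixed bounded set on the support of $f_m$. So by (iii), such a term is at most $CA_m^ke^{k\mu_jt_j}\abs{f_m}$ on $\Omega$. Every other term is at most $C_RA_m^{k-1}\abs{z^{\alpha^m}}$, and is supported in a bounded set of $t$ independent of $m$. Its $L^p$ norm is thus at most $C_RA_m^{k-1}V_m$. Therefore
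\begin{equation}
\label{upper}
\limsup_{m\to\infty}\frac{\norm{f_m}_{k,p}}{A_m^kV_m}\le C\Big(\int_0^\infty\psi_0(x/R)^p\,e^{p(\lambda+k\mu_j-\tau\sigma_j)x}\,dx\Big)^{1/p}.
\end{equation}
If \eqref{claim} were false, then \eqref{estimate}, \eqref{lower}, and \eqref{upper} would give $R\le CR^{1/p}$ for all $R\ge1$. This is impossible since $p>1$.
\end{proof}

\begin{proof}[Proof of \textup{(C)}]
Let $\lambda=\lambda_n(-Ne_n)=\sigma_n-Na_n>0$ and $f=\psi_R(t_n)z_n^{-N}$. Since $t_n=-a_n^{-1}\log\abs{z_n}$, the function $f$ depends only on $z_n$, and it is smooth on $\CC^n$. By \eqref{test}, $\B f=cRz_n^{-N}$ with $c>0$ independent of $R$.

The derivatives of $f$ of order at most $k$ are supported in $R\le t_n\le2R$, and are bounded there by $Ce^{(2\lambda+(N+k)a_n)t_n}$. Since $Na_n=\sigma_n-\lambda$, it follows that
\[
\norm f_{k,p}^p\le C\int_R^{2R}e^{p(\lambda+ka_n-\tau\sigma_n)x}\,dx.
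\]
If $\lambda+ka_n-\tau\sigma_n\le0$, then \eqref{estimate} again gives $R\le CR^{1/p}$ for all $R\ge1$. So $\lambda+ka_n>\tau\sigma_n$, which is (C). The proof of Theorem \ref{main} is complete.
\end{proof}

\section{The Special Cases}
\label{sec6}

\subsection{Equal Exponents}

\begin{proof}[Proof of Corollary \ref{ndim} and Theorem \ref{classical}]
For $a=(1,\dots,1)$ we have $\sigma_j=j$, $M_j=\mu=1$, $I_j=(-\infty,1)$, and $N=n-1$. Condition (A) is the stated condition on $s$. The first part of (B) amounts to $(n-1)\tau<1$, that is, $p>2-2/n$. The second part of (B) and condition (C) both read $n\tau<k+1$. This follows from the first part, because $\tau<1\le k$.

For $s=0$, condition (A) means $p<2$ when $k=1$, and implies $p<4/3$ when $k\ge2$. For $n\ge3$ the latter is incompatible with $p>2-2/n$. Theorem \ref{classical} is the case $n=2$, $s_1=0$.
\end{proof}

\subsection{Unweighted Estimates in $\CC^2$}

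\begin{proof}[Proof of Corollary \ref{unweighted}]
Take $a=(l,m)$ if $\gamma=m/l$, and $a=(1,\gamma)$ if $\gamma$ is irrational. Put $M=\max(a_1,a_2)$ and $x=\tau\sigma_2$. Then $M_2=\mu=M$, $N=\lceil1/\gamma\rceil$, and
\[
p=\frac{2\sigma_2}{\sigma_2+x},\qquad x<\sigma_2\le2M.
\]
The conditions for $j=1$ always hold. So (A) and (B) together say that $\abs{x-kM}<1$ in the rational case, and that $x=kM$ in the irrational case.

Let $k\ge2$. The irrational case cannot occur, since $x<2M$. In the rational case we get $kM-1<\sigma_2$, hence $kM\le\sigma_2$, which forces $k=2$ and $m=l=1$. Then (C) holds, and $1<x<2$ gives (4).

Let $k=1$. If $\gamma\ge1$, then $N=1$, so (C) holds, and we obtain (1) and (3). If $\gamma<1$, then $M=a_1$ and $N\ge2$, and (C) reads $x<a_1-(N-2)a_2$. This excludes the irrational case. In the rational case it is compatible with $x>l-1$ only if $N=2$, that is, $\gamma\ge1/2$. The resulting range $l-1<x<l$ is (2).
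\end{proof}

\subsection{General Weights and Endpoints on $\HH$}

Theorem \ref{classical} implies a sharper form of itself. Part (2) below is a Sobolev analogue of the weak type $(4,4)$ estimate of Huo and Wick \cite{HW2}.

\begin{proposition}
\label{endpoint}
Let $k\ge1$ and $1<p<\infty$.
\begin{enumerate}
\item Let $\omega:(0,1)\to[0,\infty)$ be measurable, and bounded on $(1/2,1)$. The estimate
\[
\sum_{\abs\kappa\le k}\int_\HH\abs{\partial_z^\kappa\B f}^p\omega(\abs{z_2})\,dV\le C\norm f_{k,p}^p
\]
holds on $W^{k,p}(\HH)$ if and only if $\int_0^1\omega(r)r^{3-(k+1)p}\,dr<\infty$.
\item If $(k,p)=(1,2)$ or $(2,4/3)$, then $\partial_z^\kappa\B$ is bounded from $W^{k,p}(\HH)$ to the weak space $L^{p,\infty}(\HH)$ for $\abs\kappa\le k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{classical}, the $L^p$ norm of $\partial_z^\kappa\B f$ over $\HH\cap\{\abs{z_2}>1/2\}$ is at most $C\norm f_{k,p}$. For the rest of $\HH$, use the coordinates $z=(w_1w_2,w_2)$, in which $dV(z)=\abs{w_2}^2dV(w)$. Every $\alpha\in\Lambda$ has $\alpha_1+\alpha_2\ge-1$. So the Laurent series of $F=z_2^{k+1}\partial_z^\kappa\B f$ contains no negative power of $w_2$, and $F$ is holomorphic in $w$ on the unit bidisc. By subharmonicity,
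\[
H(w_1)^p:=\sup_{\abs{w_2}\le1/2}\abs{F(w)}^p\le C\int_{1/2<\abs{w_2}<1}\abs{F(w)}^p\,dV(w_2).
\]
Thus the norm of $H$ in $L^p$ of the unit disc is at most $C\norm f_{k,p}$, and
\[
\abs{\partial_z^\kappa\B f}\le H(w_1)\abs{w_2}^{-k-1}\qquad\text{for }\abs{w_2}\le1/2.
\]
Integrating the $p$th power against $\omega$ proves the sufficiency in (1). The necessity follows because, by \eqref{test}, $1/z_2$ is the projection of a smooth function. In (2) we have $p=4/(k+1)$. So the set where $H(w_1)\abs{w_2}^{-k-1}>y$ has volume at most $C\int(H/y)^p\,dV(w_1)\le Cy^{-p}\norm f_{k,p}^p$ in $\HH$, as required.
\end{proof}

\end{document}
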